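\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf Vacuum Alignment of Strong and Weak CP Phases}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how $\theta_{QCD}$ and a superweak phase combine in
$K$--$\bar K$ mixing, from physical down to vanishing $u$ and $d$ masses.
A new QCD inequality for four-quark operators shows that the $\Delta S=2$
interactions lift the chiral vacuum degeneracy and fixes the vacuum they
select. Contrary to earlier claims, superweak CP violation vanishes with the
light quark masses. At physical masses we give the $\theta_{QCD}$ phase of
every $\Delta S=2$ matrix element.
\end{abstract}

\section*{Introduction}

The phases in a lagrangian do not by themselves tell us whether CP is
violated. As Dashen\cite{dashen} showed in 1971, a small perturbation of a
theory with spontaneously broken chiral symmetry first selects a vacuum, and
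only phases measured from that vacuum can be observed. When the perturbation is
the quark mass matrix, the outcome is well known\cite{theta,align}: the CP-odd
effects of $\theta\equiv\theta_{QCD}$ are proportional to $m_um_d$.

Bowser-Chao, Chang and Keung\cite{bck,bck2} noticed that this rule fails when a
weak interaction also breaks chiral symmetry. In a model with a right-handed
superweak interaction and $m_d=0$, they showed by a change of basis that
$\theta$ contributes to $\epsilon$. They further argued that for $m_u=m_d=0$
the vacuum is degenerate and generically violates CP, so that CP violation does
not go to zero with $m_u$. They did not compute the vacuum energy. Alignment to
first order in four-fermion operators is by now standard, both in
technicolor-like theories\cite{elp} and in work on electric dipole moments and
axions\cite{edm}. It cannot settle this question, because a $\Delta S=2$
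operator has no vacuum expectation value. One has to go to second order, as in
estimates of the $\theta$ induced by the Standard Model\cite{second}, and there
one meets a correlator of two four-quark operators.

In this article we solve the alignment problem for that model. We prove that
the correlator is non-negative at all Euclidean momenta and for all positive
quark masses, and that it cannot vanish at zero momentum unless it vanishes
identically. The first statement extends Witten's inequality for
currents\cite{witten}. To our knowledge neither is among the known QCD
inequalities\cite{review}. We then obtain one equation, Eq.~(\ref{main}), for
the observable phase in terms of $\theta$, the superweak phase, $m_u$ and
$m_d$. The effect found in Ref.\cite{bck} is one limit of it. In the opposite
limit it reverses the conclusion of that paper about massless quarks, and in
between it gives a phase of spontaneous CP violation.

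\section*{The Superweak Model}

Consider the reduced theory of Ref.\cite{bck}. It consists of QCD with vacuum
angle $\theta$, Standard Model electroweak interactions with real couplings,
and one superweak operator. The mass terms and the local $\Delta S=2$ terms are
\begin{equation}
{\cal H}=\sum_{q=u,d,s}m_q\,\bar q_Lq_R+c_LO_L+c_RO_R+{\rm h.c.},\qquad
O_{L,R}=(\bar s_{L,R}\gamma_\mu d_{L,R})^2 .
\label{H}
\end{equation}
Here $c_L\ne0$ is the real coefficient of the box diagram. The superweak
coupling $c_R\neq0$, written $-F_R/M_X^2$ in Ref.\cite{bck}, may be complex. We
take $m_u,m_d\ge0$ and $m_s>0$. We expand in $m_u$, $m_d$ and the electroweak
couplings, but not in $m_s$, $\theta$ or $\arg c_R$. We assume the usual
pattern of chiral symmetry breaking. By the {\em standard vacuum} we mean the
P- and CP-invariant QCD vacuum reached as $m_{u,d}\to0^+$ at $\theta=0$. In it
$\sigma=-\langle\bar uu\rangle=-\langle\bar dd\rangle$ is positive.

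Electromagnetism raises the energy in the charged pion
directions\cite{witten}, and the mass terms do not favor those directions. This
leaves a circle of candidate vacua. We label by $\phi$ the one that becomes the
standard vacuum under the substitution $u_R\to e^{i(\theta-\phi)}u_R$,
$d_R\to e^{i\phi}d_R$. With the sign convention in which $\theta+\arg\det m$ is
invariant, the substitution removes $\theta$ and sends
\begin{equation}
m_u\to m_ue^{i(\theta-\phi)},\qquad m_d\to m_de^{i\phi},\qquad
c_R\to c_Re^{2i\phi}.
\label{rot}
\end{equation}
In this basis, and at zeroth order in $m_{u,d}$, hadronic matrix elements are
real apart from rescattering phases. Parity gives $O_L$ and $O_R$ the same
matrix element $b=\langle\bar K^0|O_{L,R}|K^0\rangle/2m_K$. The mixing
amplitude is therefore
\begin{equation}
M_{21}=M_{LD}+b\,c_L\left(1+\left|\frac{c_R}{c_L}\right|e^{i\delta}\right),
\qquad \delta=\arg\frac{c_R}{c_L}+2\phi ,
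\label{M}
\end{equation}
with a real long-distance part $M_{LD}$. For small $\epsilon$ this gives
$|\epsilon|\simeq|b\,c_R\sin\delta|/\sqrt2\,\Delta m_K$. Our task is to find
$\delta$.

Let $E$ be the potential for $\phi$ in the effective lagrangian. When
$m_u=m_d=0$, Eq.~(\ref{rot}) shows that $E$ depends on $\phi$ only through
$c_Re^{2i\phi}$. The standard vacuum conserves strangeness, so a term
$e^{ik\delta}$ needs at least $|k|$ superweak vertices, together with Standard
Model vertices of total $|\Delta S|=2|k|$. All other couplings are real, so $E$
is even in $\delta$. Up to a constant, then,
\begin{equation}
E\big|_{m_u=m_d=0}=-\sum_{k\ge1}K_k\cos k\delta,\qquad
K_k=O\big(|c_R|^kG_F^{2k}\big).
\label{harm}
\end{equation}
The leading coefficient $K\equiv K_1$ follows from the second-order energy
density $-\langle(\int d^4x\,{\cal H}^{\Delta S=2})^2\rangle/2V$ in a Euclidean
volume $V$. The two left-right cross terms have equal correlators by parity,
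and so
\begin{equation}
K=2|c_Lc_R|\,\Pi(0),\qquad
\Pi(q)=\int d^4x\,e^{iqx}\langle O_R(x)\bar O_L(0)\rangle ,
\label{K}
\end{equation}
where $\bar O_L=(\bar d_L\gamma_\mu s_L)^2$. The intermediate states have
$|S|=2$, so massless pions cause no infrared divergence. In the next section we
show that {\em $\Pi(0)$ is strictly positive}.

Eq.~(\ref{K}) refers to the local operators of Eq.~(\ref{H}) with a common
cutoff. A complete theory adds two real corrections to $K$. One comes from two
$\Delta S=1$ vertices at long distance and is formally suppressed by
$\Lambda_{QCD}^2/m_c^2$. The other is a contact term that depends on how the
cutoff is realized; by chiral symmetry it starts at $m_s^2$ times a four-quark
condensate. We do not bound these corrections. They leave the form of
Eq.~(\ref{harm}) intact. Were they to reverse the sign of $K$, the analysis
below would hold with $\delta$ and $\delta_0$ shifted by $\pi$. Only a tuned
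cancellation of $K$ would invalidate it.

Adding the masses at first order, we have
\begin{equation}
E=-\sigma\,[\,m_u\cos(\theta-\phi)+m_d\cos\phi\,]-K\cos\delta .
\label{E}
\end{equation}
It is convenient to define
\begin{equation}
\mu=m_d+m_ue^{i\theta},\qquad
\delta_0=\arg\frac{c_R\,\mu^2}{c_L}\in(-\pi,\pi],\qquad
m_0=\frac{4K}{\sigma}>0 .
\end{equation}
We take $|\mu|$ to be of order $m_u+m_d$. This excludes only the neighborhood
of $m_u=m_d\neq0$, $\theta=\pi$, where terms quadratic in the masses
matter\cite{smilga}.

Our main result is the following. {\em For $\mu\ne0$ and $0<|\delta_0|<\pi$ the
vacuum is unique, and the observable phase $\delta$ is the only solution
between $0$ and $\delta_0$ of}
\begin{equation}
\frac{\sin(\delta_0/2)}{\sin(\delta/2)}-\frac{\cos(\delta_0/2)}{\cos(\delta/2)}
=\frac{m_0}{|\mu|}\,.
\label{main}
\end{equation}
{\em It moves monotonically from $0$ to $\delta_0$ as $|\mu|/m_0$ goes from $0$
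to $\infty$. If $\mu=0$ or $\delta_0=0$, then $\delta=0$. If $\delta_0=\pi$,
then}
\begin{equation}
\delta=\pm2\arcsin\frac{|\mu|}{m_0}\quad(|\mu|<m_0),\qquad
\delta=\pi\quad(|\mu|\ge m_0).
\label{spont}
\end{equation}

To see this, put $\omega=\phi-\arg\mu+\delta_0/2$, so that $\delta=2\omega$
modulo $2\pi$ and
\begin{equation}
\frac E\sigma=-|\mu|\left(\cos\frac{\delta_0}2\cos\omega
+\sin\frac{\delta_0}2\sin\omega\right)-\frac{m_0}4\cos2\omega .
\label{SW}
\end{equation}
This has the form of the Stoner--Wohlfarth energy of a uniaxial magnet in an
oblique field\cite{sw}. By symmetry we may take $\delta_0\geq0$. Suppose
$0<\delta_0<\pi$. The last term is insensitive to the signs of $\cos\omega$ and
$\sin\omega$, while the first is lower when both are positive. A global minimum
therefore lies in $[0,\pi/2]$. The stationarity condition is
$$
|\mu|\sin(\omega-\delta_0/2)+m_0\sin\omega\cos\omega=0 .
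$$
It fails at both endpoints, and division by $|\mu|\sin\omega\cos\omega$ turns
it into Eq.~(\ref{main}). On $0<\omega<\pi/2$ the left side of that equation
decreases strictly from $+\infty$ to $-\infty$, and it vanishes at
$\omega=\delta_0/2$. This proves existence, uniqueness and monotonicity. For
$\mu=0$ or $\delta_0=0$ all terms of $E$ are minimized together. For
$\delta_0=\pi$ we have
$E/\sigma=-|\mu|\sin\omega+\frac12m_0\sin^2\omega$ up to a constant, which
gives Eq.~(\ref{spont}).

The physical content is best seen case by case.

(a) Let $m_u=m_d=0$. Then {\em CP is conserved for every $\theta$ and every
phase of $c_R$, to all orders in the weak couplings.} Indeed, Eq.~(\ref{harm})
gives
$$
\frac{dE}{d\delta}=\sin\delta\,\Big[K+\sum_{k\ge2}kK_k\,
\frac{\sin k\delta}{\sin\delta}\Big].
$$
Since $|\sin k\delta/\sin\delta|\le k$, the higher orders only correct the
positive bracket, and the minimum stays exactly at $\delta=0$. There all
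couplings in the basis (\ref{rot}) are real and the vacuum is the standard one,
so no loop can generate a CP-odd quantity. Two values of $\phi$ remain, related
by the symmetry $(u_R,d_R)\to-(u_R,d_R)$, and both conserve CP.

The continuous degeneracy invoked in Refs.\cite{bck,bck2} is thus absent. It is
lifted by the interference of $c_R$ with the ordinary weak interactions, which
is also what makes $\delta$ observable. The $\pi^0$ acquires a mass
$m_{\pi^0}^2=4K/F_\pi^2$ and relaxes the weak phase, much as the axion relaxes
$\theta$\cite{pq}. A state with a generic $\delta$ is an oscillating pion
field. The inequality also tells us which of the two CP-conserving values of
$\delta$ is chosen: by Eq.~(\ref{M}), the superweak amplitude {\em adds} to the
box amplitude, whatever the sign of $c_R$ in the lagrangian.

(b) Let $0<|\mu|<m_0$. Eqs.~(\ref{main}) and (\ref{spont}) imply
$|\sin(\delta/2)|\le|\mu|/m_0$, and
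\begin{equation}
\delta\simeq\frac{2|\mu|}{m_0}\sin\frac{\delta_0}2\qquad(|\mu|\ll m_0).
\end{equation}
For $m_d=0$ and small $m_u$, therefore, {\em $\epsilon$ is proportional to
$m_u$}. This is the possibility that Ref.\cite{bck} considered and rejected.
Nor is a complex coupling needed for CP violation. Take $\theta=0$ and $c_R$
real. If $c_R/c_L>0$, CP is conserved. If $c_R/c_L<0$, Eq.~(\ref{spont}) shows
that {\em CP is spontaneously broken for $0<m_u+m_d<m_0$}, with two vacua of
opposite $\epsilon$ that merge in a second-order transition at $m_u+m_d=m_0$.

(c) Let $|\mu|\gg m_0$. Then
$\delta\simeq\delta_0-(m_0/|\mu|)\sin\delta_0$, or to leading order
\begin{equation}
\delta=\arg\frac{c_R}{c_L}+2\arg\big(m_d+m_ue^{i\theta}\big).
\label{large}
\end{equation}
At $m_d=0$ the last term is $2\theta$, which is the effect found in
Ref.\cite{bck}. We see that it needs no massless quark and depends on the
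masses only through $m_u/m_d$. One cannot, however, use Eq.~(\ref{large}) for
infinitesimal masses, since the limits $m_{u,d}\to0$ and $c_R\to0$ of $\delta$
do not commute. For orientation, dimensional analysis suggests
$\Pi(0)\sim F_\pi^4m_\rho^4/16\pi^2$. With
$|c_R|\lesssim|c_L|\sim4\times10^{-13}\,{\rm GeV}^{-2}$, this gives
$m_0\lesssim10^{-29}$~GeV. Nature is thus in case (c), and cases (a) and (b)
settle a question of principle.

(d) Finally, consider strong CP violation itself. The imaginary parts of the
masses in Eq.~(\ref{rot}) are $\lambda_u=m_u\sin(\theta-\phi)$ and
$\lambda_d=m_d\sin\phi$. At the minimum of Eq.~(\ref{E}),
\begin{equation}
\lambda_u-\lambda_d=\tfrac12m_0\sin\delta,\qquad
\frac{dE_{\min}}{d\theta}=\sigma\lambda_u .
\label{ward}
\end{equation}
For $m_d=0$ the topological charge density is therefore
$dE_{\min}/d\theta=2K\sin\delta$. It is non-zero precisely when $\epsilon$ is.
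For $c_R/c_L>0$ and small $\theta$, Eq.~(\ref{E}) is
$\frac12\sigma[m_u(\theta-\phi)^2+(m_d+m_0)\phi^2]$ up to a constant, so the
topological susceptibility obeys
\begin{equation}
\frac\sigma{\chi_t}=\frac1{m_u}+\frac1{m_d+m_0}\,.
\end{equation}
This makes precise the suggestion\cite{bck} that the superweak coupling stands
in for $m_d$. What stands in for it is $m_0$, which is of order $c_RG_F^2$. The
same suppression holds for the neutron electric dipole moment at $m_d=0$. There
$\theta$ can be moved entirely into $c_R$, and the argument leading to
Eq.~(\ref{harm}) applies to any strangeness-conserving quantity.

\section*{A QCD Inequality}

It remains to show that $\Pi(0)>0$. Reflection positivity does not do this,
because $O_R$ and $O_L$ are different operators and states of opposite parity
contribute with opposite signs. We shall prove instead that {\em in QCD with
$\theta=0$ and any positive quark masses,}
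\begin{equation}
0\le r^{-4}\,\Pi(0)\le\Pi(q)\le r^4\,\Pi(0),\qquad r=1+\frac{|q|}{2m_s},
\label{ineq}
\end{equation}
{\em for every Euclidean momentum $q$.}

As is usual for such inequalities\cite{witten,vw}, we work at a fixed
ultraviolet cutoff, with $m_s$ the bare mass, and prove the result for each
smooth gauge field on a torus of volume $V$. We then average over gauge fields.
The measure is positive because the quark determinants are positive at
$\theta=0$ for positive masses.

Take hermitian $\gamma_\mu$ and $P_\pm=(1\pm\gamma_5)/2$, with $q_R=P_+q$. To
define the product in Eq.~(\ref{K}) at short distance we split points
symmetrically:
\begin{align*}
O_R(x)&=\int_{z,w}[\bar s(x+z)\gamma_\mu P_+d(x+w)]\,
[\bar s(x-z)\gamma_\mu P_+d(x-w)],\\
\bar O_L(x)&=\int_{z,w}[\bar d(x+w)\gamma_\mu P_-s(x+z)]\,
[\bar d(x-w)\gamma_\mu P_-s(x-z)].
\end{align*}
Here $\int_{z,w}=\int d^4z\,d^4w\,f(z)f(w)$, where $f$ is smooth, real,
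rotation invariant, of unit integral and of small support. Every field is
parallel transported to $x$ along a straight line. This respects gauge
invariance, chiral symmetry and parity. Any sign from the Euclidean
continuation is common to the two operators and drops out of $\Pi$.

Let an index $1,2,\dots$ stand for position, spin and color, and let $k=q/2$ be
a momentum allowed on the torus. Since $x$ is the midpoint of the two strange
fields,
\begin{align*}
\int d^4x\,e^{iqx}O_R&=\bar s_1\bar s_2\,(U\Gamma)_{12,34}\,d_4d_3,\\
\int d^4x\,e^{-iqx}\bar O_L&=\bar d_3\bar d_4\,
(\Gamma^\dagger U^\dagger)_{34,12}\,s_2s_1 .
\end{align*}
Here $U=e^{ikx}\otimes e^{ikx}$, and $\Gamma$ is a $q$-independent operator on
two-quark wave functions. The second kernel is the adjoint of the first because
$(\gamma_\mu P_+)^\dagger=\gamma_\mu P_-$ and the Wilson lines are reversed.
The chiral structure of the vertex is
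\begin{equation}
\Gamma=(P_-\otimes P_-)\,\Gamma\,(P_+\otimes P_+).
\label{chir}
\end{equation}

The operator $h=-i\gamma_\mu D_\mu$ is hermitian and anticommutes with
$\gamma_5$. The propagator $S=(ih+m)^{-1}=(m-ih)/(m^2+h^2)$ therefore satisfies
\begin{equation}
P_\pm SP_\pm=P_\pm YP_\pm,\qquad Y=\frac m{m^2+h^2}>0 .
\label{Y}
\end{equation}
The positivity of $Y$ is the observation behind Witten's
inequality\cite{witten}. Flavor forbids contractions within either of our
operators, and Wick's theorem gives
$$
\langle d_4d_3\,\bar d_{3'}\bar d_{4'}\rangle
=2\,[(S_d\otimes S_d)A]_{34,3'4'},
$$
where $A$ projects on antisymmetric two-quark wave functions. The same formula
holds for $s$. Pairs of quark fields commute, so no further sign arises. By
Eq.~(\ref{chir}), each of the four propagators stands between equal chiral
projectors and may be replaced by $Y$. Also
$e^{-ikx}he^{ikx}=h_k\equiv h+\gamma\cdot k$. In a given gauge field we thus
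obtain
\begin{equation}
\Pi(q)=\frac4V\,{\rm Tr}\big[B\,A(Y_s^{k}\otimes Y_s^{k})A\big],
\label{trace}
\end{equation}
where
$$
B=\Gamma A(Y_d\otimes Y_d)A\Gamma^\dagger,\qquad
Y_s^k=\frac{m_s}{m_s^2+h_k^2}.
$$
The trace converges, since $f$ cuts off the relative momenta and the four
factors of $Y$ fall as the eighth power of the total momentum. It is the trace
of a product of two positive operators. Hence $\Pi(q)\ge0$, with no relation
required between $m_d$ and $m_s$.

We next compare different momenta. For any wave function $\psi$ let
$$
N_k(\psi)=\big(m_s^2\|\psi\|^2+\|h_k\psi\|^2\big)^{1/2}.
$$
Since $\|\gamma\cdot k\,\psi\|=|k|\,\|\psi\|$ and
$\|\psi\|\le N_0(\psi)/m_s$, the triangle inequality gives
$$
N_k(\psi)\le N_0(\psi)+|k|\,\|\psi\|\le r\,N_0(\psi).
$$
In the same way $N_0\le rN_k$. In operator form,
$$
r^{-2}(m_s^2+h^2)\le m_s^2+h_k^2\le r^2(m_s^2+h^2).
$$
Inversion reverses the order of positive operators, so
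$r^{-2}Y_s\le Y_s^k\le r^2Y_s$. Moreover, $0\le X\le X'$ implies
$X\otimes X\le X'\otimes X'$, because the difference is
$(X'-X)\otimes X'+X\otimes(X'-X)$. Therefore
$$
r^{-4}\,Y_s\otimes Y_s\le Y_s^k\otimes Y_s^k\le r^4\,Y_s\otimes Y_s .
$$
We insert this in Eq.~(\ref{trace}), use $B\ge0$, and average over gauge
fields. This proves Eq.~(\ref{ineq}).

The factor $r$ does not depend on $V$, $m_u$ or $m_d$. Eq.~(\ref{ineq}) thus
survives the limit $V\to\infty$ followed by $m_{u,d}\to0^+$, which defines the
standard vacuum. It leaves only two possibilities there: {\em either
$\Pi(0)>0$, or the correlator $\langle O_R(x)\bar O_L(0)\rangle$ vanishes for
all $x$.}

The second possibility is excluded by the exchange of two kaons. At Euclidean
times $t$ larger than the splitting distance,
$$
\int d^3x\,\langle O_R({\bf x},t)\bar O_L(0)\rangle
=\int dW\,[\rho_+(W)-\rho_-(W)]\,e^{-Wt},
$$
where $\rho_\pm\ge0$ are the spectral densities of $O_L$ in states of parity
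$\pm$. The lightest states with $|S|=2$ are kaon pairs. They are in an $S$
wave, have even parity, and give $\rho_+\propto|a|^2(W-2m_K)^{1/2}$, where
$a=\langle0|O_L|K^0K^0\rangle$ at threshold. Odd parity needs an additional
pion. Even for a massless pion, three-body phase space makes $\rho_-$ of order
$(W-2m_K)^{5/2}$. The correlator is therefore non-zero at large $t$ provided
$a\ne0$.

Apart from the known spectrum, this is the only dynamical input. It is the
crossed form of $B_K\ne0$: in lowest-order chiral perturbation theory
$O_L\propto B_K\,\partial_\mu K^0\partial_\mu K^0$\cite{bv}, so that
$|a|=2m_K|b|$. The size of $a$ plays no role. We conclude that $\Pi(0)>0$.

\section*{Discussion of Other Models}

The substitution (\ref{rot}) applies to any $\Delta S=2$ interaction
$\sum_ic_iO_i$. It multiplies $c_i$ by $e^{in_i\phi}$, where $n_i$ is the
number of $d_R$ fields in $O_i$. For the eight four-quark operators, counting
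two color structures for each scalar product,
\begin{align*}
n=0:&\quad(\bar s_L\gamma_\mu d_L)^2,\quad(\bar s_Rd_L)^2;\\
n=1:&\quad(\bar s_Rd_L)(\bar s_Ld_R);\\
n=2:&\quad(\bar s_R\gamma_\mu d_R)^2,\quad(\bar s_Ld_R)^2 .
\end{align*}
At physical quark masses the weak terms in $E$ are negligible, and the usual
alignment\cite{align} gives $\phi=\arg\mu$. With $b_i$ the real matrix elements
in the standard vacuum, we find for every $\theta$
\begin{equation}
M_{21}=M_{LD}+\sum_ic_i\,b_i
\left(\frac{m_d+m_ue^{i\theta}}{|m_d+m_ue^{i\theta}|}\right)^{n_i}.
\label{general}
\end{equation}
This holds at zeroth order in $m_{u,d}$ and to all orders in $m_s$. The CP-odd
term left in the strong interaction has the coefficient
$\lambda_u=\lambda_d=\lambda=m_um_d\sin\theta/|\mu|$. It is an isosinglet and
creates no pion at lowest order. It therefore changes phases only at order
$\lambda/m_s$, through the $\eta$ pole, up to chiral logarithms. The model
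dependence of the hadronic phases stressed in Ref.\cite{bck} is thus reduced to
the integers $n_i$.

In the Kobayashi-Maskawa model the weak vertices conserve the numbers of $u_R$
and $d_R$, up to terms proportional to the light masses. There $\theta$ reaches
$\epsilon$ only through $\lambda$. In left-right, charged Higgs or leptoquark
models, operators with $n_i\neq0$ can occur, and their phases carry no such
suppression. For $m_u/m_d\simeq0.46$ and small $\theta$ these phases are
$0.32\,n_i\theta$. The neutron dipole moment\cite{nedm} implies
$|\theta|\lesssim10^{-10}$, barring cancellations. As long as
$\sum_i|c_ib_i|\lesssim\Delta m_K$, the shift of $\epsilon$ is then at most of
order $10^{-10}$ in all these models.

The massless limit of such models can be treated with the same equations. At
second order $E$ contains the terms $c_ic_j^*e^{i(n_i-n_j)\phi}$, with
$|n_i-n_j|\le2$. Including the masses, it therefore has the form
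$-{\rm Re}(Z_1e^{-i\phi}+Z_2e^{2i\phi})$. Eq.~(\ref{main}) gives its minimum if
we replace $\sigma\mu$ by $Z_1$, $K$ by $|Z_2|$, and $\arg(c_R/c_L)$ by
$\arg Z_2$. The pion can relax only one phase, so with several new couplings CP
violation may survive at $m_u=m_d=0$. It is then fixed by the couplings, up to
a possible twofold degeneracy. Our proof of Eq.~(\ref{ineq}) needs only that
the two vertices be adjoint and that each flavor enter with a single chirality.
It therefore also covers the correlator of $(\bar s_Ld_R)^2$ with
$(\bar d_Ls_R)^2$, for equal color structures. It does not fix the signs of the
remaining cross terms.

In summary, a weak interaction that makes a chiral phase observable also helps
to determine that phase. In the superweak model a QCD inequality fixes the sign
of this effect, and Eq.~(\ref{main}) gives the resulting CP violation. Above
the mass scale $m_0$ the strong and weak phases add as in Eq.~(\ref{large}).
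Below it the neutral pion screens both, and for massless $u$ and $d$ quarks it
screens them completely.

\end{document}
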